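# Identifying all causal effects in the presence of finitely valued unmeasured confounders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Unmeasured confounders in the biomedical and social sciences are often categorical: a laboratory batch, a disease subtype, a stratum of ancestry. Finiteness of the confounders is known to identify some effects that the do-calculus cannot, but existing results concern a single hidden variable or special diagrams, and a general graphical rule has been lacking. In this paper, we give such a rule for every acyclic directed mixed graph. An edge $i\to j$ is a *bow* if $i$ and $j$ also share a hidden cause, and an *instrument* for the bow is a parent of $i$ that is not a parent of $j$. We prove that, in a semi-Markovian model with finitely valued confounders and sufficiently rich observed variables, all interventional distributions are generically identified if and only if every bow has an instrument. Sufficiency holds for any arrangement of independent hidden variables, without knowledge of their number or cardinalities. The instruments may be confounded with the outcome, and no linearity, additivity or monotonicity is imposed. For categorical observed variables, the effects are rational functions of the observed probabilities.

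## 1 Introduction

A causal diagram records which variables share unmeasured causes, but says nothing about how complex those causes are. The nonparametric theory of identification therefore guards against arbitrarily complex confounding, and its verdict is often negative. In many studies, however, the confounders are latent classes with finitely many levels. Isolated examples show that this knowledge can reverse the verdict. Allman et al. (2015) called for a systematic theory of identification with finite hidden variables, ideally in the form of simple graphical rules, and regarded it as unclear whether such rules exist. In this paper, we determine exactly which diagrams have all their causal effects generically identified under finite confounding.

### 1.1 Related work

With unrestricted confounders, the ID algorithm decides whether an effect is identified (Tian and Pearl, 2002; Huang and Valtorta, 2006; Shpitser and Pearl, 2006). For linear models, Brito and Pearl (2002) prove generic identification in bow-free diagrams, Foygel et al. (2012) give the half-trek criterion, and Tramontano et al. (2024) give a complete criterion for non-Gaussian errors.

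For finite confounders, most results recover the hidden variable from three conditionally independent views (Kruskal, 1977; Allman et al., 2009). Kuroki and Pearl (2014) treat a diagram with two proxies. Allman et al. (2015) classify binary networks with one hidden and at most four observed variables. Gordon et al. (2023) handle one hidden variable acting on a large sparse graph, and Saha et al. (2026) handle one hidden variable with three proxies or treatments. Kivva et al. (2021) allow many hidden variables but no edges among the observed ones. Gordon et al. (2023) point out that the case in which both the hidden and the observed parts have structure remains to be characterized.

Other approaches use completeness conditions instead of recovering the confounder. These include instrumental variable regression (Newey and Powell, 2003), proximal inference (Miao et al., 2018; Shpitser et al., 2023), and the auxiliary variables approach of Miao et al. (2023). They require additive errors, designated proxies, or a treatment-confounder model that is identified up to relabelling. None gives a necessary and sufficient condition on a general diagram.

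### 1.2 Contribution

Section 2 describes the model. In Section 3, we show that an instrument for every bow suffices for identification, for any number of overlapping confounders. In Section 4, we show that a bow without an instrument destroys identification in the semi-Markovian model, which completes the characterization. Section 5 treats estimation with categorical variables, and Section 6 states what remains open. All proofs are in the supplement.

## 2 Preliminaries and challenges to identification

Let $\mathcal G$ be an acyclic directed mixed graph on a finite set $V$. Write $\mathrm{pa}(v)$ for the parents of $v$ and $F_v=\{v\}\cup\mathrm{pa}(v)$. Two nodes are *linked* if a bidirected edge joins them. Each observed variable $X_v$ takes values in a compact metric space $\mathcal X_v$, with a finite reference measure of full support. Finite sets and closed intervals are examples.

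A *hidden structure* for $\mathcal G$ is a finite family of variables $U_h$, each with a finite number (at least two) of states and at least two children in $V$. Two nodes must have a common hidden parent exactly when they are linked. The structure is *semi-Markovian* if there is one hidden variable for each bidirected edge. Let $U_v$ collect the hidden parents of $v$, and $U_{ij}$ those common to $i$ and $j$. Their numbers of joint states are $K_v$ and $K_{ij}$.

**Assumption 1.**

(i) *Structural equations:* $X_v=g_v(X_{\mathrm{pa}(v)},U_v,\varepsilon_v)$, with all the $U_h$ and $\varepsilon_v$ mutually independent.

(ii) *Positivity:* the mass functions $\pi_h$ of the $U_h$ are positive, and the conditional densities $T_v(x_v\mid x_{\mathrm{pa}(v)},u_v)$ are positive and continuous.

The parameter is $\theta=(\pi,T)$, and the parameter space, with the uniform norm, is a Baire space. The counterfactuals $X_v(x)=g_v(x_{\mathrm{pa}(v)},U_v,\varepsilon_v)$ have joint density
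$$R(y\mid x)=E\prod_{v\in V}T_v(y_v\mid x_{\mathrm{pa}(v)},U_v). \tag{1}$$
The observed density is $p(x)=R(x\mid x)$. Every interventional density is obtained from $R$:
$$p\{x_{V\setminus A}\mid \mathrm{do}(x_A)\}=\int R(y_A,x_{V\setminus A}\mid x)\,dy_A. \tag{2}$$
The integrand also determines effects of treatment on the treated (Richardson and Robins, 2013). A target is *generically identified* if it is a function of $p$ on a residual set of parameters, that is, on a countable intersection of dense open sets.

The main difficulty is that the confounders cannot be recovered. Suppose that $U_h$ has only the children $i$ and $j$, and regard $T_i$ and $T_j$ as vectors indexed by its states. The density $p$ is unchanged if $T_j$ is multiplied by an invertible matrix and $T_i$ by its inverse adjoint. The matrix may depend on any variable in $F_i\cap F_j$. If $i\to j$, it may depend on $x_i$, and then it can change the causal effect. With overlapping confounders, one must also exclude nonlinear ambiguities that involve many nodes at once.

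## 3 Identification with an instrument for every bow

### 3.1 The assumptions

An edge $i\to j$ is a *bow* if $i$ and $j$ are linked. Its *instruments* are the elements of
$$Z_{ij}=\mathrm{pa}(i)\setminus\mathrm{pa}(j).$$
Thus an instrument affects $i$ directly and does not affect $j$ directly. It may be confounded with $j$, and may affect $j$ through other variables.

Fix a countable dense subset $\mathcal X^0_v$ of each $\mathcal X_v$, and let $\mathcal X^0$ be their product.

**Assumption 2.**

(i) *Linear independence:* for each $v$ and each $x_{\mathrm{pa}(v)}$, the $K_v$ densities $T_v(\cdot\mid x_{\mathrm{pa}(v)},u)$ are linearly independent.

(ii) *General position:* discard any one state from each $\mathcal X_v^0$ and from each $U_h$. The remaining probabilities $\pi_h(u)$, and the values $T_v(x_v\mid x_{\mathrm{pa}(v)},u)$ with $x\in\mathcal X^0$ and $x_v$ not discarded, are algebraically independent over $\mathbb Q$.

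(iii) *Completeness:* let $i\to j$ be a bow with an instrument, and fix the common parents of $i$ and $j$ at any value from $\mathcal X^0$. If $\varphi$ is continuous and $E\,\varphi\{X_i(x),U_{ij}\}$ does not vary with $x_{Z_{ij}}$, then $\varphi(x_i,u)$ does not depend on $x_i$.

Condition (i) says that each variable distinguishes the states of its hidden parents. Condition (ii) excludes algebraic coincidences; for categorical variables, Section 5 replaces all three conditions by a single polynomial inequality. Condition (iii) is the relevance condition for the instruments. Like other completeness conditions (Andrews, 2017), it is generic.

**Proposition 1.** *Assumption 2 holds on a residual set in each of the following cases.*

*(a) All the $\mathcal X_v$ are infinite.*

*(b) All the $\mathcal X_v$ are finite, $|\mathcal X_v|\ge K_v$, and every bow with an instrument satisfies the order condition*
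$$\prod_{z\in Z_{ij}}|\mathcal X_z|>(|\mathcal X_i|-1)K_{ij}. \tag{3}$$

*In case (b), it also holds for Lebesgue almost every $\theta$.*

### 3.2 Identification

**Theorem 1.** *Suppose that every bow of $\mathcal G$ has an instrument. For any two hidden structures for $\mathcal G$, there is an integer $n_0$ with the following property. If every $\mathcal X_v$ has at least $n_0$ elements, then two models with these hidden structures that satisfy Assumptions 1 and 2 and have the same $p$ have the same $R$. In particular, they have the same interventional distributions.*

For infinite state spaces, the size condition is vacuous. The analyst then needs to know only the diagram and the fact that the confounders are finitely valued.

As in Miao et al. (2023), the proof relates any model that fits the data to the true one by an invertible transformation on the hidden side, and then applies completeness. There, the transformation is a relabelling of the confounder and is assumed to exist. Here, it is a linear map on functions of the confounders, and its existence has to be proved.

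The proof cuts the edges out of one node at a time, starting from the bottom of the diagram. If all these edges are bows, their instruments force the transformation to be independent of the value of the node. Otherwise, we remove an unconfounded child, apply induction, and restore the child by reweighting its hidden parents.

Several tools have precedents. The linear ambiguities are the gauge transformations of tensor network theory (Molnár et al., 2018). Comparing tangent spaces at two generic solutions is a device of Connelly (2005) and Chiantini and Ottaviani (2012). Lemma S.3 is akin to the shift theorem for FI-modules (Nagpal, 2015).

**Example 1.** Let $Z\to X\to Y$, with $X\leftrightarrow Y$ and $Z\leftrightarrow Y$. The only bow has the instrument $Z$, so the effect of $X$ on $Y$ is identified although $Z$ is confounded with $Y$. In the linear Gaussian model for this diagram, every value of the effect fits the data.

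**Example 2.** Let $Z\to X_k\to Y$ for $k=1,\ldots,m$, with any bidirected edges other than $Z\leftrightarrow X_k$. One instrument identifies the joint effect of all $m$ treatments.

**Example 3.** Let $X_0\to X_1\to\cdots\to X_m$, with any bidirected edges other than $X_0\leftrightarrow X_1$. Each variable is an instrument for the edge that leaves its successor, so all effects are identified.

The result also applies within diagrams that fail the criterion. For $S\subseteq V$, let $Q^S(x)=p\{x_S\mid\mathrm{do}(x_{V\setminus S})\}$.

**Corollary 1.** *Suppose that the ID algorithm identifies $Q^S$ and that every bow with both ends in $S$ has an instrument. Then, under the remaining conditions of Theorem 1, $Q^D$ is identified for every $D\subseteq S$.*

The ID algorithm fails when it cannot pass from some $Q^S$ to a required $Q^D$. Under finite confounding, such a failure can be final only if $S$ contains a bow without an instrument.

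### 3.3 A comparison to the nonparametric and latent class approaches

With unrestricted confounders, the effect of a variable on all the others is identified exactly when no bidirected path joins it to one of its children (Tian and Pearl, 2002). Under finite confounding, paths of length two or more cease to be obstacles to identifying all effects. Only bows remain, and an instrument removes each of them. In a bow-free diagram, neither completeness nor the order condition is needed.

Latent class methods need three views of a hidden variable in order to recover it. In a semi-Markovian model, each hidden variable has only two children and is not identified, so those methods do not apply.

## 4 Bows without an instrument

### 4.1 Nonidentification

**Theorem 2.** *Suppose that the bow $i\to j$ has no instrument, that some hidden variable has exactly the children $i$ and $j$, and that $|\mathcal X_i|>K_i$. Through every $\theta$ satisfying Assumptions 1 and 2(i), there passes a segment of parameters with the same $p$ and different densities $p\{x_j\mid\mathrm{do}(x_{\mathrm{pa}(j)})\}$. If such a $\theta$ exists, this density is not generically identified.*

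For categorical variables, the same segment exists when the bow has instruments but $|\mathcal X_i|>K_i\prod_{z\in Z_{ij}}|\mathcal X_z|$. The order condition (3) is therefore necessary up to a factor depending only on the hidden cardinalities.

### 4.2 The complete criterion

**Theorem 3.** *Consider a semi-Markovian model for $\mathcal G$, with any finite cardinalities of the hidden variables. Suppose that the observed state spaces are all infinite, or are all finite and sufficiently large and satisfy (3) at every bow with an instrument. Then all interventional distributions are generically identified if and only if every bow of $\mathcal G$ has an instrument.*

The criterion can be checked in $O(|V|^3)$ steps. For infinite state spaces, Theorems 1 and 3 show that it is also the exact condition for generic identification under every hidden structure with diagram $\mathcal G$.

## 5 Estimation

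For categorical variables, identification takes an algebraic form.

**Proposition 2.** *Fix a hidden structure, and suppose that every bow has an instrument. Let the state spaces be sufficiently large and as in Proposition 1(b). There are polynomials $N_{y,x}$ and $D$ in the observed probabilities, with $D(p)$ not identically zero on the model, such that*
$$D(p)\,R(y\mid x)=N_{y,x}(p)$$
*for every parameter value.*

Whenever $D(p)\ne0$, every parameter that fits the data gives the true effects, whether or not it satisfies Assumption 2. The polynomials need not be computed. One can take any maximizer $\hat\theta$ of the likelihood over the closed parameter space and substitute it into (1) and (2).

This estimator is $n^{1/2}$-consistent for a sample of size $n$. The Kullback–Leibler divergence from the empirical distribution to $p_{\hat\theta}$ is at most that to $p$, which is $O_p(n^{-1})$. Pinsker's inequality gives $p_{\hat\theta}-p=O_p(n^{-1/2})$, and $N_{y,x}/D$ is smooth near $p$.

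## 6 Discussion

We have characterized the diagrams in which finiteness of the confounders generically identifies all causal effects. The result has three limits.

First, the proof gives no explicit value of $n_0$, so it does not cover small state spaces such as binary ones.

Second, for infinite state spaces we compare models that both satisfy Assumption 2. We do not exclude a nongeneric competitor, and we do not study rates of estimation.

Third, the criterion concerns all effects together. When some bow lacks an instrument, Corollary 1 identifies some effects and Theorem 2 rules out others, but a complete criterion for a single effect remains open. Knowing that one hidden variable has three or more children can also rescue such a bow, as it does in proximal inference.

---

# Supplement: Proof of propositions and theorems

## S.1 Proof of Proposition 1

Write $\bar T_i=E(T_i\mid U_{ij})$, and let $z$ denote the value of $x_{Z_{ij}}$. Condition (iii) holds if the differences $\bar T_i(\cdot\mid z)-\bar T_i(\cdot\mid z_0)$ span a dense subspace of the continuous functions of $(x_i,u)$ that integrate to zero over $x_i$.

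In case (b), this space has dimension $(|\mathcal X_i|-1)K_{ij}$. Conditions (i) and (iii) are then rank conditions that hold for some $\theta$, so they fail only on proper algebraic sets. Condition (ii) fails on countably many such sets.

In case (a), we show that each condition follows from countably many open dense conditions.

Condition (i) is open by compactness. For density, choose distinct points $y_0$ and $y_u$, one for each state $u$ of $U_v$, close to an accumulation point of $\mathcal X_v$. Choose continuous $\beta_u:\mathcal X_v\to[0,1]$ with disjoint supports that avoid $y_0$ and with $\beta_u(y_u)=1$. Add to $T_v(x_v\mid\cdot,u)$ the small function
$$\sum_{u'}\beta_{u'}(x_v)\{T_v(y_0\mid\cdot,u)-T_v(y_{u'}\mid\cdot,u)+\delta\,1(u=u')\}.$$
The differences between the values at $y_{u'}$ and at $y_0$ now form $\delta$ times the identity matrix. This gives (i), and renormalization preserves it.

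For (ii), any finite set of the listed numbers can be perturbed freely. Hence each nonzero polynomial in them is nonzero on an open dense set.

For (iii), fix the common parents, a function $g$ from a countable dense subset of the space above, and $\epsilon>0$. The condition that $g$ lies at distance less than $\epsilon$ from the span is open. For density, take $z_1\ne z_0$ close together, and a continuous $\beta$ with values in $[0,1]$, $\beta(z_0)=0$ and $\beta(z_1)=1$. Adding $\beta(z)\{T_i(\cdot\mid z_0)-T_i(\cdot\mid z_1)+\delta g\}$ to $T_i$ puts $g$ in the span. ∎

## S.2 Notation and lemmas for Theorem 1

A *network* is a set $S\subseteq V$ with its kernels $T_v$, $v\in S$. Variables outside $S$ are merely arguments of these kernels. Define $R^S$ by restricting the product in (1) to $S$, and let $Q^S(x)=R^S(x\mid x)$. Hidden variables with fewer than two children in $S$ are averaged out. A *sink* is a node with no child in $S$. Integrating a sink $j$ out of $Q^S$ gives $Q^{S\setminus j}$.

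If all children of $i$ in $S$ are sinks and $a\in\mathcal X_i^0$, the *split network* $S(a)$ is obtained by fixing $x_i=a$ in the kernels of these children and deleting the edges from $i$ to them.

Every bow in $S$ has an instrument exactly when
$$F_v\not\subseteq F_w\quad\text{for all linked }v,w\in S. \tag{N}$$
Passing to a subset and splitting both preserve (N) and Assumption 2. Indeed, averaging preserves 2(i) and 2(ii). Splitting only removes a parent from sinks, and a sink is not the tail of a bow. All networks below satisfy (N) and Assumption 2, except in Lemma S.4, which has its own hypotheses.

Let $\mathcal V_v$ be the space of complex functions of $U_v$, with the nondegenerate bilinear pairing $E(st)$. Regard $T_v(x)$ as an element of $\mathcal V_v$. For $t=(t_v)_{v\in S}$, put
$$M(t)=E\prod_{v\in S}t_v,$$
and let $t[v:s]$ denote $t$ with $t_v$ replaced by $s$. Thus $Q^S(x)=M\{T(x)\}$. Objects of the second model carry a tilde.

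States are taken from $\mathcal X^0$; identities between continuous functions then extend to all states. A *grid* is a product of finite proper subsets of the $\mathcal X_v^0$. Only finitely many grid sizes are needed below, each determined by $\mathcal G$ and the two hidden structures. We take $n_0$ larger than all of them.

We use derivations of $\mathbb C$, that is, additive maps $\zeta$ with $\zeta(ab)=a\zeta b+b\zeta a$. A derivation vanishes on $\mathbb Q$ and can be given arbitrary values on an algebraically independent set. If $Q^S=\tilde Q^S$, the product rule gives
$$\zeta Q^S(x)=\sum_{v\in S}\tilde M\{\tilde T(x)[v:\xi_v(x)]\},\qquad \xi_v=\zeta\tilde T_v+\lambda_v\tilde T_v. \tag{S.1}$$
Here each hidden variable is assigned to one of its children, and $\lambda_v$ is the sum of $\zeta\tilde\pi_h/\tilde\pi_h$ over those assigned to $v$. Note that $\xi_v$ depends on $x$ only through $x_{F_v}$, and $\lambda_v$ does not depend on $x$.

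**Lemma S.1.** *Let $m=\prod_{w\in S}K_w$ and fix $x_{F_v}$. Suppose that $M\{T(x)[v:s]\}=0$ as the other coordinates range over a grid with $m$ states each. Then $s=0$.*

*Proof.* Let $D=\{w\in S\setminus v:F_w\subseteq F_v\}$ and $O=S\setminus(D\cup v)$. Take $m$ points that differ pairwise in every coordinate outside $F_v$. The vectors $T_w(x)$, $w\in O$, at these points have algebraically independent entries. Hence the tensors $\bigotimes_{w\in O}T_w(x)$ span $\bigotimes_{w\in O}\mathcal V_w$, and the expression vanishes with arbitrary vectors $t_w$ at $O$.

By (N), no node of $D$ is linked to $v$, so each hidden parent of $v$ has a child in $O$. Choose the $t_w$ so that their product is the indicator of $U_v=u$. This gives $\mathrm{pr}(U_v=u)\,s(u)\,Q^D(x)=0$, and $Q^D(x)\ne0$. ∎

**Lemma S.2.** *Suppose that $Q^S=\tilde Q^S$ and that $F_v\subseteq F_w$ for no other $w\in S$. For each $x_{F_v}$ there is an invertible linear map $G_v:\mathcal V_v\to\tilde{\mathcal V}_v$ such that*
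$$M\{T(x)[v:s]\}=\tilde M\{\tilde T(x)[v:G_vs]\}$$
*for all $s$ and all values of the other coordinates. Moreover, $\tilde T_v=G_vT_v$. If $v$ is a sink, then $G_v$ and $G_v^{-1}$ are continuous functions of $x_{\mathrm{pa}(v)}$ alone, and $G_v1=1$.*

*Proof.* Take $m$ large enough for Lemma S.1 in both models. Use a grid with $n$ states for each variable in $F_v$ and $m+1$ states for each other variable. Let $\mathcal T$ be the space of functions on the grid given by the sum in (S.1), with arbitrary arrays $\xi_w(x_{F_w})$. Let $\mathcal T_v$ be the subspace in which only $\xi_v$ is nonzero. Every other $F_w$ misses a variable of $F_v$, so $\dim(\mathcal T/\mathcal T_v)=O(n^{|F_v|-1})$.

Suppose that some element of $\mathcal T\setminus\mathcal T_v$ is supported on a slice $\{x_{F_v}=c\}$. This is a statement about ranks of matrices that are polynomial in algebraically independent numbers. Relabelling states permutes these numbers, so the statement then holds for every $c$. The slices are disjoint, which gives $\dim(\mathcal T/\mathcal T_v)\ge n^{|F_v|}$. For large $n$, this is impossible.

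Now choose $\zeta$ with $\zeta T_v(c)=s$, vanishing on $\pi$ and on all other values of $T$ on the grid. By (S.1), the function $1(x_{F_v}=c)M\{T(x)[v:s]\}$ lies in $\mathcal T$, and hence in $\mathcal T_v$. So the asserted identity holds on the grid, with some vector $G_vs$. By Lemma S.1, this vector is determined by the first $m$ states of each variable outside $F_v$. The last state is arbitrary, so the identity holds everywhere. Uniqueness gives linearity, exchanging the models gives invertibility, and taking $s=T_v(x)$ gives $\tilde T_v=G_vT_v$.

If $v$ is a sink, the defining identity does not involve $x_v$. Integrating $\tilde T_v=G_vT_v$ over $x_v$ gives $G_v1=1$. Continuity is trivial for finite state spaces. Otherwise it follows from Assumption 2(i) and the formula $G_v=(\int\tilde T_vT_v^{\mathrm T}dx_v)(\int T_vT_v^{\mathrm T}dx_v)^{-1}$, and likewise for $G_v^{-1}$. ∎

The next lemma reduces linear equations on grids to equations between rational functions. Consider finitely many unknown arrays $y_\alpha(x_{A_\alpha})$, with $A_\alpha\subseteq V$, and two equations
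$$\mathcal E(x):\ \sum_\alpha P_\alpha\{T(x)\}\,y_\alpha(x_{A_\alpha})=0,\qquad \mathcal E'(x):\ \sum_\alpha P'_\alpha\{T(x)\}\,y_\alpha(x_{A_\alpha})=0,$$
where the $P_\alpha$ and $P'_\alpha$ are polynomials over $\mathbb Q(\pi)$.

**Lemma S.3.** *Suppose that $\mathcal E$ implies $\mathcal E'$ whenever the $T_v$ are vectors of indeterminates over a field $k\supseteq\mathbb Q(\pi)$ and $y_\alpha\in k(T_v:F_v\subseteq A_\alpha)$. Then, on every sufficiently large grid, any arrays that satisfy $\mathcal E(x)$ for all $x$ also satisfy $\mathcal E'(x)$ for all $x$.*

*Proof.* Give each variable the state set $\mathbb N\cup\{*\}$. Let $\mathbb K$ be the field generated over $\mathbb Q(\pi)$ by indeterminates $T_v(x_{F_v},u)$. Let $W$ be the $\mathbb K$-vector space with generators $y_\alpha(x_{A_\alpha})$ and relations $\mathcal E(x)$. Permutations of the states act semilinearly on $W$.

Let $\omega\in W$ be the left side of $\mathcal E'$ at the point $(*,\ldots,*)$. It suffices to prove $\omega=0$. For then $\omega$ is a combination of finitely many relations, involving finitely many states, and by Assumption 2(ii) this identity can be transported to any point of a large grid.

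For $A\subseteq V$, let $\mathbb K_A$ be generated by the indeterminates in which only variables of $A$ take the value $*$. Let $W_A$ be the $\mathbb K_A$-span of the generators with the same property. Choose $\mathcal B_A\subseteq W_A$ to be a basis of $W_A$ modulo the $\mathbb K_A$-span of the $W_{A'}$ with $A'\subsetneq A$. Then the $\mathcal B_{A'}$ with $A'\subseteq A$ together span $W_A$.

The union of all the $\mathcal B_A$ is linearly independent over $\mathbb K$. Otherwise, take a nontrivial relation and a maximal $A$ that contributes to it. For each variable outside $A$, exchange $*$ with a state that occurs nowhere in the relation. This fixes the contributing vectors of $\mathcal B_A$ and moves all coefficients into $\mathbb K_A$. It moves each other contributing vector, from $\mathcal B_{A'}$, into $W_{A\cap A'}$, and $A\cap A'\subsetneq A$. This contradicts the choice of $\mathcal B_A$.

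So the union is a basis of $W$. If $\omega\ne0$, some coordinate functional is nonzero on $\omega$. It sends $y_\alpha(*,\ldots,*)$ into $\mathbb K_{A_\alpha}$, and these images satisfy $\mathcal E$ but not $\mathcal E'$. This contradicts the hypothesis, with $k$ generated by all indeterminates other than the entries of $T(*,\ldots,*)$. ∎

For the last lemma, add a node $0$ to $S$, possibly without hidden parents, and assume only that every hidden variable has a child in $S$. Two nodes of $S$ are in the same *component* if they are joined by a path of hidden variables none of which is a parent of $0$.

**Lemma S.4.** *Let $k\supseteq\mathbb Q(\pi)$ be a field, $\psi\ne0$ a vector over $k$ attached to node $0$, and $T_v$, $v\in S$, vectors of indeterminates. Let $J\subseteq S$. For $j\in J$, let $D_j\subseteq S\setminus J$ be such that no node of $D_j\cup\{0\}$ is linked to $j$, and let $H_j$ be a matrix over $k(T_v:v\in D_j)$. Put*
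$$L(t)=\sum_{j\in J}M(t[j:H_jt_j]).$$

*(a) If $L(\psi,T)=0$, then $L(t)=0$ for all $t$.*

*(b) Let $w\in S\setminus J$ lie in the component of a node of $J$. If $L(\psi,T)$ is linear in $T_w$, then the linear form $\Lambda(s)=L(\psi,T[w:s])$ does not depend on $T_w$.*

*Proof.* We use induction on $|S|$, proving (b) first. To *merge* a set $Z$ into $0$ is to replace the vectors at $Z\cup\{0\}$ by a single vector: the conditional expectation of their product, given the hidden variables that have a child in $S\setminus Z$. Fix a state $u^0$ of all hidden variables with $\psi(u^0)\ne0$.

(b) Suppose that $\Lambda$ depends on $T_w$. Adjoin vectors of indeterminates $\alpha,\beta$ to $k$, and set $T_w=\alpha+\tau\beta$. Then $\Lambda$ is a nonconstant rational function of $\tau$. It has a pole $\tau^*$, possibly infinite, over the algebraic closure of $k(T_v:v\ne w)$. Let $\Lambda^*\ne0$ be the leading Laurent coefficient there. Put $t^*=\alpha+\tau^*\beta$, or $t^*=\beta$ if $\tau^*=\infty$. By hypothesis, $\Lambda(\alpha+\tau\beta)$ is a polynomial in $\tau$ of degree at most one. Therefore $\Lambda^*(t^*)=0$.

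Let $J^*$ be the set of $j$ for which $H_j$ has a pole at $\tau^*$, and let $Z=\bigcap_{j\in J^*}D_j$, which contains $w$. If $\tau^*$ is finite, its minimal polynomial has coefficients in $k(T_v:v\in D_j\setminus w)$ for every $j\in J^*$. So $\tau^*$ lies in the algebraic closure $k^*$ of $k(T_v:v\in Z\setminus w)$. In either case, $\Lambda^*$ has the same form as $\Lambda$, with $J^*$ in place of $J$ and with matrices over $k^*(T_v:v\in D_j\setminus Z)$.

Merge $Z$ into $0$, with $s$ at node $w$, and call the merged vector $\psi^*(s)$. The new node $0$ is linked to no node of $J^*$. If $\psi^*(t^*)\ne0$, part (a) for this smaller network gives $\Lambda^*=0$, a contradiction.

It therefore suffices to show that the linear map $\psi^*$ has rank at least two. Then $\psi^*(\alpha)$ and $\psi^*(\beta)$ are linearly independent, and $\psi^*(t^*)\neq0$. Take $j\in J$ in the component of $w$; note that $j\notin Z$. Let $u^1$ differ from $u^0$ exactly at the hidden variables of this component that are not parents of $0$. Specialize $T_v$, for $v\ne w,j$, to the indicator of $\{u^0_v,u^1_v\}$. Place the indicator of $u^r_w$ at $w$ and that of $u^{r'}_j$ at $j$. Because the component is connected,
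$$M=1(r=r')\,\mathrm{pr}(U=u^r)\,\psi(u^0)\qquad(r,r'=0,1).$$
This $2\times2$ matrix is invertible and factors through $\psi^*$, which proves (b).

(a) Suppose first that some component contains no node of $J$. Adjoin its indeterminates to $k$ and merge it into $0$. The merged vector is nonzero, as one sees by specializing these indeterminates to indicators of $u^0$. The induction hypothesis then applies.

Otherwise, (b) applies to each $w\in\bigcup_jD_j$. The form $\Lambda$ does not depend on $T_w$ and vanishes at $T_w$, so it is zero. We may thus place new indeterminates at $w$, adjoin the old ones to $k$, and delete $w$ from every $D_j$. After repeating this, all the $H_j$ are matrices over $k$.

Let $U_0$ collect the hidden parents of $0$. None is a parent of a node of $J$, so
$$L(t)=\sum_u\mathrm{pr}(U_0=u)\,t_0(u)\,L_0(t^u),$$
where $t^u$ consists of the restrictions of the $t_v$, $v\in S$, to $U_0=u$, and the form $L_0$ does not depend on $u$. Take $t_0=\psi$, and let each $t_v$ vanish unless its parents in $U_0$ agree with $u^0$. Only one term survives, so $L_0=0$, and hence $L=0$. ∎

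## S.3 Proof of Theorem 1 and Corollary 1

We prove, for every network, that $Q^S=\tilde Q^S$ implies $R^S=\tilde R^S$. Taking $S=V$ gives Theorem 1. Corollary 1 follows because $Q^D$ is obtained from $R^S$ by integration. We use induction on the number of nodes plus the number of directed edges within $S$.

If there are no such edges, $R^S$ is just $Q^S$ with its arguments renamed.

Suppose that $S$ has several bidirected components $D$. Then $R^S=\prod_DR^D$. Moreover, $Q^D=\prod_{v\in D}Q^{S_{\le v}}/Q^{S_{<v}}$, where $S_{\le v}$ and $S_{<v}$ are initial segments in a topological order (Tian and Pearl, 2002). These are marginals of $Q^S$, so the induction hypothesis applies to each $D$.

Assume now that $S$ is connected by bidirected edges. Let $i$ be the last node in a topological order that has a child in $S$. Its children form a set $C$ of sinks. Put $O=S\setminus(C\cup i)$; the kernels of $O$ do not involve $x_i$. For $y\in\mathcal X_i^0$, write $T_i(y)=T_i(y\mid x_{\mathrm{pa}(i)})$ and
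$$P(y,x)=M\{T(x)[i:T_i(y)]\}.$$
For $x_i=a$, this is the kernel of the split network $S(a)$. It suffices to prove $P=\tilde P$, because induction applied to every $S(a)$ then gives $R^S=\tilde R^S$. Lemma S.2 provides maps $G_j$ for $j\in C$, with $G_j1=1$.

### Case 1: some child $l\in C$ is not linked to $i$

By induction, $R^{S\setminus l}=\tilde R^{S\setminus l}$. In a split version of $S\setminus l$, the node $i$ is a sink and retains all its hidden parents. Lemma S.2 therefore gives $\tilde T_i=G_iT_i$, with $G_i$ invertible and depending only on $x_{\mathrm{pa}(i)}$.

Fix a large grid containing $x$ and $y$. Take a hidden parent $U_h$ of $l$ in the first model, another child $b$ of $U_h$, and a function $\chi$ of $U_h$ with rational values. Choose a derivation with $\zeta\pi=0$ and, on the grid,
$$\zeta T_l=-\chi T_l,\qquad \zeta T_b=\chi T_b,\qquad \zeta T_v=0\ \text{ otherwise}.$$
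Then $\zeta Q^S=0$ and $\zeta P=0$.

For $v\in C\cup i$, applying $\zeta$ to $\tilde T_v=G_vT_v$ shows that $\xi_v=H_v\tilde T_v$, where the matrix $H_v$ depends only on $x_{\mathrm{pa}(v)}$. So (S.1) reads
$$\sum_{v\in C\cup i}\tilde M(\tilde T[v:H_v\tilde T_v])+\sum_{v\in O}\tilde M(\tilde T[v:\xi_v])=0. \tag{S.2}$$

We claim that (S.2) remains true when $\tilde T_i$ is replaced by an arbitrary vector $s$, with the $H_v$ and $\xi_v$ unchanged. By Lemma S.3, we may assume that the $\tilde T_w$ are indeterminates, that $H_v$ is rational in those with $F_w\subseteq\mathrm{pa}(v)$, and that $\xi_v$ is rational in those with $F_w\subseteq F_v$. Among these coefficients, only the $H_j$ with $j\in C$ can involve $\tilde T_i$. Hence (S.2) shows that the sum over $C$ is linear in $\tilde T_i$.

By (N) and the connectedness of $S$, Lemma S.4(b) applies with $J=C$, $w=i$ and an isolated node $0$. Thus the left side of (S.2), with $s$ in place of $\tilde T_i$, is a linear form in $s$ that does not depend on $\tilde T_i$. It vanishes at $s=\tilde T_i$, so it is zero. This proves the claim. Taking $s=\tilde T_i(y)$ gives $\zeta\tilde P=0$.

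Now define a linear form on $\mathcal V_l$ by
$$\delta(d)=M\{T(x)[i:T_i(y),\,l:d]\}-\tilde M\{\tilde T(x)[i:\tilde T_i(y),\,l:G_ld]\}.$$
It does not depend on $x_l$, and $P-\tilde P=\delta\{T_l(x)\}$. Since $G_l1=1$ and $R^{S\setminus l}=\tilde R^{S\setminus l}$, we have $\delta(1)=0$.

Let $\zeta$ act on the coefficients of $\delta$. The equation $\zeta(P-\tilde P)=0$ says that $(\zeta\delta)(T_l)=\delta(\chi T_l)$. The vectors $T_l(x)$ span $\mathcal V_l$ as $x_l$ varies, so $(\zeta\delta)(d)=\delta(\chi d)$ for all $d$. If $d$ has rational entries and $\delta(d)=0$, it follows that
$$\delta(\chi d)=\zeta\{\delta(d)\}=0.$$
Starting from $d=1$ and varying $h$ and $\chi$, we find that $\delta$ vanishes on the indicator of every state of $U_l$. Thus $\delta=0$ and $P=\tilde P$.

### Case 2: every child in $C$ is linked to $i$

By (N), $F_i$ is contained in no other $F_w$, so Lemma S.2 gives a map $G_i$ depending on $x_{F_i}$. For $j\in C$, the variable $x_j$ enters only through $T_j$ and $\tilde T_j=G_jT_j$. Varying these variables gives
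$$M\{T_O(x),s,(d_j)_{j\in C}\}=\tilde M\{\tilde T_O(x),G_is,(G_jd_j)_{j\in C}\} \tag{S.3}$$
for all $s$ and $d_j$. If $G_i$ does not depend on $x_i$, then taking $s=T_i(y)$ and $d_j=T_j(x)$ gives $P=\tilde P$. We prove this for the adjoint $\Gamma:\tilde{\mathcal V}_i\to\mathcal V_i$ of $G_i$, in four steps.

*Step 1: the hidden variables shared with $O$.* Let a bar denote conditional expectation given the hidden variables that $i$ shares with $O$. In the network $S\setminus C$, the node $i$ is a sink, and Lemma S.2 gives a map $\bar G$ that does not depend on $x_i$. Setting all $d_j=1$ in (S.3) and using Lemma S.1 gives $\overline{G_is}=\bar G\bar s$. Hence $\Gamma\chi_0$ does not depend on $x_i$ when $\chi_0$ is a function of these shared variables.

By induction, $R^{S\setminus C}=\tilde R^{S\setminus C}$, so $ET_i=\tilde E\tilde T_i$. The vectors $\bar T_i$ span as $x_i$ varies, so $\bar G$ preserves expectations. Therefore $\Gamma1=1$.

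*Step 2: the hidden variables shared with a child.* Fix $j\in C$, and let $\mathcal V_{ij}$ be the space of functions of $U_{ij}$. For $\chi\in\tilde{\mathcal V}_{ij}$, viewed as a multiplication operator, put
$$A=G_i^{-1}\chi G_i,\qquad B=G_j^{-1}\chi G_j.$$
In the second model, the factor $\chi$ can be moved between nodes $i$ and $j$. So (S.3) gives
$$M(t[i:At_i])=M(t[j:Bt_j]) \tag{S.4}$$
whenever $t_O=T_O(x)$.

Fix $x_i=a$ in $A$ and $B$, and regard (S.4), with $t=T$, as an equation on the split network $S(a)$. There, $A$ is indexed by $\mathrm{pa}(i)$ and $B$ by $\mathrm{pa}(j)\setminus i$. By (N), Lemma S.3 and Lemma S.4(a) with $J=\{i,j\}$, equation (S.4) holds for all $t$.

Take $t_j=\phi\in\mathcal V_{ij}$. Choose the vectors at nodes other than $i,j$ so that their product is an indicator $g$ of the hidden parents of $i$ outside $U_{ij}$. This is possible because each of these variables has a child other than $i$ and $j$. The adjoint $A^*=\Gamma\chi\Gamma^{-1}$ then satisfies
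$$A^*(\phi g)=g\,E(B\phi\mid U_{ij}). \tag{S.5}$$
By linearity, this holds for every function $g$ of those variables. Taking $\phi=g=1$, and using $\Gamma1=1$ and $G_j1=1$, gives
$$\Gamma\chi=E(G_j^{-1}\chi\mid U_{ij}). \tag{S.6}$$
Thus $\Gamma$ maps $\tilde{\mathcal V}_{ij}$ into $\mathcal V_{ij}$. Exchanging the models shows that it maps onto $\mathcal V_{ij}$.

*Step 3: the instrument.* Call the right side of (S.6) $\varphi$. It is a continuous function of $x_{\mathrm{pa}(j)}$ and $U_{ij}$, and so does not involve $x_{Z_{ij}}$. We have
$$\tilde E(\chi\tilde T_i)=\tilde E(\chi\,G_iT_i)=E(\varphi T_i).$$
Integrating over $x_i$ gives $\int E(\varphi T_i)\,dx_i=\tilde E\chi$ for every value of $x_{Z_{ij}}$. By completeness, $\varphi$ does not depend on $x_i$. Hence the restriction of $\Gamma$ to $\tilde{\mathcal V}_{ij}$ does not depend on $x_i$.

*Step 4: assembling the parts.* By Steps 2 and 3, the restriction of $A^*=\Gamma\chi\Gamma^{-1}$ to $\mathcal V_{ij}$ does not depend on $x_i$. By (S.5), neither does $A^*$ itself.

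Every hidden parent of $i$ has another child, in $C$ or in $O$. So $\tilde{\mathcal V}_i$ is spanned by products $\chi_0\prod_{j\in C}\chi_j$, with $\chi_0$ as in Step 1 and $\chi_j\in\tilde{\mathcal V}_{ij}$. For such a product,
$$\Gamma\Big(\chi_0\prod_{j\in C}\chi_j\Big)=\Big\{\prod_{j\in C}(\Gamma\chi_j\Gamma^{-1})\Big\}\,\Gamma\chi_0,$$
and no factor on the right depends on $x_i$. This completes Case 2 and the induction. ∎

## S.4 Proof of Theorems 2 and 3

Let $U_h$ have exactly the children $i$ and $j$, and let $E_h$ denote expectation over $U_h$ alone. Put $\eta=1(U_h=u)-\pi_h(u)$ for a fixed state $u$, so that $E_h\eta=0$.

The densities $E_hT_i(\cdot\mid x_{\mathrm{pa}(i)})$, indexed by the other hidden parents of $i$, are linearly independent, and there are fewer than $|\mathcal X_i|$ of them. Let $b(x_{F_i})$ be the residual of a fixed continuous function of $x_i$ after $L^2$ projection onto their span. Choose that function so that $b$ is not identically zero. The residual $b$ is continuous in $x_{F_i}$, and it is continuous in the parameter near $\theta$.

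The bow has no instrument, so $F_i\subseteq\mathrm{pa}(j)$. We may therefore define
$$T_i^\epsilon=T_i-\epsilon\,b\,\eta\,E_hT_i,\qquad T_j^\epsilon=T_j+\epsilon\,b\,E_h(\eta T_j),$$
leaving the other parameters unchanged. The first integrates to one by the choice of $b$, and the second because $E_h\eta=0$. Both are positive for small $\epsilon$.

On expanding the product, the two terms of order $\epsilon$ cancel and the term of order $\epsilon^2$ has mean zero. Hence $E_h(T_i^\epsilon T_j^\epsilon)=E_h(T_iT_j)$, and $p$ is unchanged. However, $p\{x_j\mid\mathrm{do}(x_{\mathrm{pa}(j)})\}=ET_j$ changes by $\epsilon\,b\,E(\eta T_j)$. This is not identically zero, by Assumption 2(i).

The map $\theta\mapsto\theta^\epsilon$ preserves $E_hT_i$ and $E_h(\eta T_j)$, and hence $b$. Its inverse is therefore the map with $-\epsilon$, so it is a local homeomorphism. Every residual set consequently contains a pair $\theta_1,\theta_1^\epsilon$ near $\theta$, with the same $p$ and different effects. This proves Theorem 2.

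For the statement following Theorem 2, choose $b$ to depend only on $x_i$ and the common parents of $i$ and $j$, and to be orthogonal to $E_hT_i$ for all values of $x_{Z_{ij}}$. The stated inequality guarantees a nonzero choice.

In Theorem 3, sufficiency follows from Proposition 1 and Theorem 1. Necessity follows from Theorem 2, because every bow of a semi-Markovian model has a hidden variable of its own. ∎

## S.5 Proof of Proposition 2

For finite state spaces, the proof of Theorem 1 uses positivity only to ensure that the $\pi_h(u)$ and the kernels $Q^S$ are nonzero. These facts, and the rank conditions in Assumption 2, hold for every complex parameter whose free coordinates are algebraically independent. Theorem 1 therefore holds for such parameters.

Let $\theta$ be one of them, and let $\sigma$ be an automorphism of $\mathbb C$ that fixes all the probabilities $p(x)$. Then $\sigma\theta$ is another such parameter with the same $p$, so $\sigma$ fixes every $R(y\mid x)$. The fixed field of all these automorphisms is $\mathbb Q(p)$. Hence $R(y\mid x)=N_{y,x}(p)/D(p)$ for polynomials over $\mathbb Q$, with a common denominator that is nonzero at $\theta$. The free coordinates of $\theta$ are algebraically independent, so $D(p)R(y\mid x)=N_{y,x}(p)$ holds identically in the parameter. ∎
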